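# The relative entropy rate function for mean-field diffusions: a sharp Hölder threshold and Lipschitz counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischer showed that the empirical measures of weakly interacting Itô processes have large deviation rate function $R(\theta\|\Psi(\theta))$. He assumed strong well-posedness, and uniqueness for all controlled McKean–Vlasov equations. We prove this large deviation principle (LDP) with no uniqueness assumption, for continuous drifts and for elliptic diffusion coefficients that are Hölder of any order above $1/2$ in the path and the measure. Kinetic systems are included. The exponent $1/2$ cannot be lowered. Without ellipticity, there are bounded, globally Lipschitz coefficients for which no LDP holds at all. The upper bound needs only continuity and a growth condition.

## 1. Setting and results

All particles start from one deterministic point, which we take to be $0$. Let $\mathcal X$ be the space of continuous paths $x:[0,T]\to\mathbb R^d$ with $x_0=0$, with the supremum norm. Fix $q\in[1,2)$. Let $\mathcal P_q$ be the space of laws on $\mathcal X$ with finite $q$-th moment, with the Wasserstein metric $W_q$, and put $m_q(\mu)=W_q(\mu,\delta_0)$.

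We write $x_{\wedge t}$ for the path stopped at $t$, $\mu_{\wedge t}$ for its law under $\mu$, and $\mu_t$ for the time marginal. Relative entropy is denoted by $R$. For laws on Euclidean space,
$$d_{BL}(\nu,\nu')=\sup\{\langle\nu-\nu',f\rangle:\ |f|\le1,\ \operatorname{Lip}f\le1\}.$$

The coefficients $b,\sigma$ are Borel maps from $[0,T]\times\mathcal X\times\mathcal P_q$ to $\mathbb R^d$ and $\mathbb R^{d\times d_1}$. We always assume:

**(A)** At each time $t$, both are continuous functions of $(x_{\wedge t},\mu_{\wedge t})$. Moreover $|\sigma|\le K$ and $|b(t,x,\mu)|\le K(1+\|x\|+m_q(\mu))$.

The particle system is
$$dX^i_t=b(t,X^i,\mu^N)\,dt+\sigma(t,X^i,\mu^N)\,dW^i_t,\qquad \mu^N=\frac1N\sum_{i=1}^N\delta_{X^i}.\tag{1}$$
For $\theta\in\mathcal P_q$ and a progressive control $u$, the frozen equation is
$$dY_t=b(t,Y,\theta)\,dt+\sigma(t,Y,\theta)(u_t\,dt+dW_t).\tag{2}$$
Let $\mathcal S(\theta)$ be the set of laws of weak solutions of (2) with $u=0$. When it has a single element, we call that element $\Psi(\theta)$. Define
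$$I(\theta)=\inf_{P\in\mathcal S(\theta)}R(\theta\|P),\qquad J(\theta)=\inf\ \tfrac12E\int_0^T|u_t|^2dt.$$
The second infimum is over weak solutions of (2) with $\operatorname{Law}(Y)=\theta$.

### Previous results

For nondegenerate $\sigma$ independent of the measure, the LDP goes back to Dawson and Gärtner [6]. For additive noise it is known even with singular drifts [8]. When $\sigma$ depends on the measure, the strongest results I know are the following.

* Budhiraja, Dupuis and Fischer [4] prove the Laplace principle with rate $J$. In the numbering of [7], they assume continuity (H1), strong well-posedness of (1) (H2), uniqueness for the controlled McKean–Vlasov equation for all square-integrable controls (H3), and tightness (H4).
* Fischer [7, Theorem 5.2] adds existence and pathwise uniqueness for the frozen equation (H5), and proves $J(\theta)=R(\theta\|\Psi(\theta))$.
* Budhiraja and Conroy [3] treat Lipschitz coefficients with $\sigma=\sigma(\mu_t)$ independent of the state.
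* Bezemek and Spiliopoulos [2], in a multiscale setting, treat bounded Lipschitz Markovian coefficients. Their $\sigma$ is uniformly elliptic and twice differentiable in the state and the measure.

Two broader statements also appear. Appendix C of [7] asserts that (H1)–(H5) follow from a local Lipschitz condition (L) and a growth condition (G), namely $\sigma$ bounded and $b$ of linear growth in the path. Chaintron [5] announces an LDP in $\mathcal P_q$ for globally Lipschitz coefficients with bounded, possibly degenerate $\sigma$. Theorem 4 shows that neither set of conditions is sufficient by itself.

### New results

**Theorem 1.** Assume (A). Then $I=J$, and this function has compact sublevel sets in $\mathcal P_q$. For any choice of weak solutions of (1) and any closed $F\subset\mathcal P_q$,
$$\limsup_N\tfrac1N\log P(\mu^N\in F)\le-\inf_FI.$$

So under the growth condition used in [7] to verify (H4), Fischer's identity needs none of (H2), (H3), (H5). The main result is the matching lower bound, under the following condition.

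**(B)** There are an orthogonal projection $\Pi$ of $\mathbb R^d$, constants $c,L>0$ and $\alpha>1/2$ such that $\Pi\sigma=\sigma$, $\sigma\sigma^{\mathsf T}\ge c\Pi$, and
$$|\sigma(t,x,\mu)-\sigma(t,y,\nu)|\le L\big(\|x-y\|+W_q(\mu,\nu)\big)^\alpha,$$
$$|(1-\Pi)(b(t,x,\mu)-b(t,y,\nu))|\le L\big(\|x-y\|+W_q(\mu,\nu)\big).$$

For $\Pi=1$ this is uniform ellipticity with Hölder $\sigma$, and nothing beyond (A) is asked of $b$. For kinetic systems, $\Pi$ is the projection onto the velocities.

**Theorem 2 (main theorem).** Assume (A) and (B). Then (1) and the uncontrolled frozen equations have weak solutions that are unique in law. The sequence $(\mu^N)$ satisfies the LDP in $(\mathcal P_q,W_q)$ with good rate function
$$I(\theta)=R(\theta\|\Psi(\theta)).$$

Under these assumptions even the uncontrolled McKean–Vlasov equation may have many solutions. An example is $d=1$, $\sigma=1$, $b=|\int x_t\,d\mu|^{1/2}$.

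Suppose the coefficients are weakly continuous and satisfy (G), as in [7]. Then finite cost forces a finite second moment, so Theorems 1 and 2 also give the corresponding statements in the weak topology.

The next two theorems concern the sharpness of (B). In both, $T=2$, and $\gamma$ denotes one-dimensional Wiener measure.

**Theorem 3 (the exponent 1/2 cannot be lowered).** Let $d=1$ and $b=0$. There is a Markovian coefficient $\sigma(t,x,\nu)$ with $\frac12\le\sigma^2\le\frac32$ such that the following hold.

* Uniformly in $t$, it is Hölder of every order below $1$ in $x$, and of every order below $1/2$ in $\nu$ for $d_{BL}$.
* Uniformly in $t$, it is Lipschitz in $(x,\nu)$ for $x$ in any bounded set.
* $R(\gamma\|\Psi(\gamma))=0$. Nevertheless there is $c>0$ such that, for all large $m$ and all $N$,
$$P\Big(\sup_{1\le t\le2}d_{BL}(\mu^N_t,\gamma_t)<4^{1-m}\Big)\le e^{-cm^2N}.$$

Thus the true local rate at $\gamma$ is infinite, while the entropy formula gives zero.

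**Theorem 4 (ellipticity cannot be dropped).**

(a) In dimension $2$ there are bounded Markovian coefficients, globally Lipschitz in $(t,x,\nu)$ for $d_{BL}$, such that $(\mu^N)$ satisfies no LDP at speed $N$ with any rate function. This holds in the weak topology and in $\mathcal P_q$.

(b) For the scalar system
$$dX^i=\frac1N\sum_j\tanh X^j\,dt+\tanh X^i\,dW^i,\qquad X^i_0=0,\tag{3}$$
we have $\mu^N=\delta_0$ almost surely, yet $R(\theta\|\Psi(\theta))<\infty$ for some $\theta\ne\delta_0$.

All three examples satisfy (L) and (G), so Proposition C.3 of [7] is false. The gap is in the proof of Proposition C.1 there: a distance between the laws of unstopped processes is bounded by a distance between stopped processes. The examples do not contradict Theorem 5.2 of [7], which assumes (H3).

The endpoint $\alpha=1/2$ and unbounded $\sigma$ are not treated here.

## 2. Proof of Theorem 1

We use the data-processing inequality, joint lower semicontinuity of $R$, Pinsker's inequality, and the entropy inequality
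$$Q(A)\log\frac1{P(A)}\le R(Q\|P)+\log2.\tag{4}$$
We also use two standard facts.

**(F1)** (Föllmer's form of Girsanov's theorem; see [11].) Let $W$ be a Brownian motion on a filtered space under $P$, and let $R(Q\|P)<\infty$. Then there is a progressive $u$ such that $\widetilde W=W-\int u\,dt$ is a $Q$-Brownian motion and $\frac12E_Q\int_0^T|u|^2dt\le R(Q\|P)$.

**(F2)** (Skorokhod's existence argument.) Let $\beta,\varsigma$ satisfy (A) and have no measure argument. Suppose that
$$dY^n=\beta(t,Y^n_{\wedge s_n(t)})\,dt+\varsigma(t,Y^n_{\wedge s_n(t)})\,dW^n,$$
with progressive $s_n(t)\in[(t-1/n)^+,t]$. Then the laws of $Y^n$ are tight, and every limit point is the law of a weak solution of $dY=\beta\,dt+\varsigma\,dW$.

Indeed, moment bounds and Kolmogorov's criterion give tightness. Continuity and uniform integrability then allow passage to the limit in the martingale problem. In particular, (1) has weak solutions and $\mathcal S(\theta)\neq\emptyset$.

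**Lemma 5.** Let $\beta,\varsigma$ be as in (F2), in any dimension, and let $\mathcal S$ be the set of solution laws. For every path law $\eta$,
$$\inf_{P\in\mathcal S}R(\eta\|P)=\inf\Big\{\tfrac12E\!\int_0^T\!|u|^2dt:\ dY=\beta\,dt+\varsigma(u\,dt+dW),\ \operatorname{Law}(Y)=\eta\Big\}.$$

*Proof.* Let $P\in\mathcal S$ with $R(\eta\|P)<\infty$. Realize $P$ by a weak solution $(Y,W)$, change measure with density $\frac{d\eta}{dP}(Y)$, and apply (F1). This gives "$\ge$".

Conversely, let $(Y,u,W)$ be a controlled solution under $\mathbb Q$, with law $\eta$ and finite cost. Put $\tau_n=\inf\{t:\int_0^t|u|^2\ge n\}\wedge T$. Let $Y^n=Y$ up to time $\tau_n$. After $\tau_n$, let $Y^n$ follow the uncontrolled equation with its path argument stopped at $(t-1/n)^+$. That equation is solved successively on intervals of length $1/n$. We have $\mathbb Q(Y^n=Y)\to1$.

Define
$$d\mathbb P_n=\exp\Big(-\int_0^{\tau_n}u\cdot dW-\tfrac12\int_0^{\tau_n}|u|^2dt\Big)d\mathbb Q.$$
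By Girsanov's theorem and (F2), the laws $P_n$ of $Y^n$ under $\mathbb P_n$ have a limit point $P\in\mathcal S$. Also
$$R(\operatorname{Law}_{\mathbb Q}(Y^n)\|P_n)\le R(\mathbb Q\|\mathbb P_n)\le\tfrac12E_{\mathbb Q}\int_0^T|u|^2dt.$$
Lower semicontinuity gives "$\le$". ∎

Lemma 5 gives $I=J$. For the upper bound we use the classical exponential martingale method.

**Compactness.** Let $V(x)$ be the $\frac14$-Hölder seminorm of $x$. Since $q<2$, the sets $\mathcal K_M=\{\theta:\langle\theta,V^2\rangle\le M\}$ are compact in $\mathcal P_q$.

Let $P$ carry a solution of (1), and let $R(Q\|P)<\infty$. Take $u$ from (F1) and put $\Xi^i=\int\sigma(t,X^i,\mu^N)(u^idt+d\widetilde W^i)$. Kolmogorov's criterion and Cauchy–Schwarz give
$$E_QV(\Xi^i)^2\le C\Big(1+E_Q\int_0^T|u^i|^2dt\Big).$$
Gronwall's lemma, applied to $\sum_i\|X^i_{\wedge t}\|^2$, gives $\sum_iV(X^i)^2\le C(N+\sum_iV(\Xi^i)^2)$. The same argument applies to (2), using $E\|Y_{\wedge t}\|^2$, which is finite because $m_q(\theta)<\infty$. Hence
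$$E_Q\langle\mu^N,V^2\rangle\le C\big(1+\tfrac1NR(Q\|P)\big),\qquad\langle\theta,V^2\rangle\le C(1+J(\theta)).\tag{5}$$
Taking $Q=P(\cdot\mid\mu^N\notin\mathcal K_M)$ yields $P(\mu^N\notin\mathcal K_M)\le e^{-N(M/C-1)}$. So $(\mu^N)$ is exponentially tight.

**A dual formula.** For $f\in C_c^\infty(\mathbb R^d)$ put
$$M^f_t(x,\theta)=f(x_t)-\int_0^t\Big(b\cdot\nabla f(x_r)+\tfrac12\sigma\sigma^{\mathsf T}:\nabla^2f(x_r)\Big)dr,$$
with $b,\sigma$ evaluated at $(r,x,\theta)$. Let $\Phi$ be a finite family $(s_k,t_k,f_k,\phi_k)$, where $s_k<t_k$, $f_k\in C_c^\infty$, and $\phi_k$ is a bounded continuous function of $x_{\wedge s_k}$. Define
$$\ell_\Phi=\sum_k\phi_k\,(M^{f_k}_{t_k}-M^{f_k}_{s_k}),\qquad h_\Phi(r)=\sum_k1_{(s_k,t_k]}(r)\,\phi_k\,\sigma^{\mathsf T}\nabla f_k(x_r),$$
$$\Lambda_\Phi(\theta)=\int\Big(\ell_\Phi-\tfrac12\int_0^T|h_\Phi|^2dr\Big)d\theta.$$
The integrand is continuous in $(x,\theta)$ and has linear growth. So $\Lambda_\Phi$ is continuous on $\mathcal P_q$. We claim that
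$$J=\sup_\Phi\Lambda_\Phi.\tag{6}$$

For a finite-cost solution of (2) with law $\theta$, Itô's formula gives $\int\ell_\Phi\,d\theta=E\int h_\Phi\cdot u\,dr$. Hence $\Lambda_\Phi(\theta)\le J(\theta)$.

Conversely, suppose $S=\sup_\Phi\Lambda_\Phi(\theta)<\infty$. The pairs $(\ell_\Phi,h_\Phi)$ form a vector space, so scaling gives
$$\Big|\int\ell_\Phi\,d\theta\Big|\le\sqrt{2S}\,\|h_\Phi\|_{L^2(dr\otimes\theta)}.$$
By the Riesz theorem there is a progressive $u$ with $\frac12\|u\|^2\le S$ and $\int\ell_\Phi\,d\theta=\langle h_\Phi,u\rangle$ for all $\Phi$. Therefore $M^f-\int\nabla f\cdot\sigma u\,dr$ is a $\theta$-martingale for every $f$. By the equivalence of martingale problems and weak solutions [9, §5.4], $\theta$ is the law of a solution of (2) with control $u$. This proves (6).

By (5) and (6), $J$ has compact sublevel sets.

By Itô's formula, $\exp(N\Lambda_\Phi(\mu^N))$ is the terminal value of the stochastic exponential of $\sum_i\int h_\Phi(r,X^i,\mu^N)\cdot dW^i_r$. Thus $P(\Lambda_\Phi(\mu^N)>a)\le e^{-Na}$. By (6), the open sets $\{\Lambda_\Phi>a\}$ cover $\{J>a\}$. Finite subcovers give the upper bound on compact sets, and exponential tightness extends it to closed sets. ∎

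## 3. Proof of Theorem 2

We make the particles track independent copies of a target process by a strong feedback. When $\alpha>1/2$, the feedback costs $o(N)$ entropy. This adapts the generalized coupling that Kulik and Scheutzow [10] used to prove weak uniqueness for delay equations with Hölder coefficients.

Since $\sigma$ is bounded, we may assume $\alpha<1$.

**Lemma 6.** Let $dU=-\lambda U\,dt+\Delta\,dW$, with $U_0=0$, $\lambda>0$, and $\Delta$ bounded and progressive. For $p>2$,
$$E\|U\|^p\le C_pA,\qquad A:=\lambda^{1-p/2}E\int_0^T|\Delta|^pdt.$$

*Proof.* The drift of $|U|^p$ is at most $-p\lambda|U|^p+C|U|^{p-2}|\Delta|^2$. Young's inequality gives
$$C|U|^{p-2}|\Delta|^2\le\lambda|U|^p+C'\lambda^{1-p/2}|\Delta|^p.$$
Taking expectations yields $\lambda E\int|U|^p\le CA$, and hence $E\int|U|^{p-2}|\Delta|^2\le CA$. By the Burkholder–Davis–Gundy inequality, the expected supremum of the martingale part is at most
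$$CE\Big(\|U\|^p\int|U|^{p-2}|\Delta|^2\Big)^{1/2}\le\tfrac12E\|U\|^p+CA.$$
Absorbing the first term proves the lemma. ∎

For $\mathbf x\in\mathcal X^N$ let $\mu_{\mathbf x}$ be its empirical measure. For $\varepsilon>0$ and $s=(t-\varepsilon)^+$ put
$$(b^i_\varepsilon,\sigma^i_\varepsilon)(t,\mathbf x)=(b,\sigma)\big(t,x^i_{\wedge s},(\mu_{\mathbf x})_{\wedge s}\big).$$
The particle system with these delayed coefficients has a unique strong solution. Call its law $P^{N,\varepsilon}$.

We consider two limits.

* **(I)** $N$ is fixed and $\varepsilon\to0$. Here $(\mathbf Y,\mathbf W)$ is any weak solution of (1), $\nu=\mu_{\mathbf Y}$ and $u^i=0$.
* **(II)** $N\to\infty$ and $\varepsilon=\varepsilon_N\to0$. Here $(Y^i,u^i,W^i)$ are independent copies of a finite-cost solution of (2) with law $\theta$, and $\nu=\theta$.

In both cases
$$dY^i=(\beta^i+\varsigma^iu^i)\,dt+\varsigma^idW^i,\qquad(\beta^i,\varsigma^i)=(b,\sigma)(t,Y^i,\nu).$$

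**Lemma 7 (tracking).** In either limit there are processes $\mathbf X$, on the same space as $\mathbf Y$, such that
$$\frac1N\sum_iE\|X^i-Y^i\|^2\to0,\qquad\limsup\frac1NR(\operatorname{Law}(\mathbf X)\|P^{N,\varepsilon})\le\tfrac12E\int_0^T|u^1|^2dt.$$

*Proof.* For nonnegative random variables $\xi=(\xi^i)_{i\le N}$ write
$$\bar\xi=\Big(\frac1N\sum_i(\xi^i)^2\Big)^{1/2},\qquad[\xi]_p=\Big(\frac1N\sum_iE(\xi^i)^p\Big)^{1/p}.$$
For $p\ge2$ we have $\|\bar\xi\|_{L^p}\le[\xi]_p$. Constants below do not depend on $N$, $\varepsilon$ or $\lambda$.

Let $w^i=\sup_{|t-t'|\le\varepsilon}|Y^i_t-Y^i_{t'}|$ and $\rho^i=w^i+\bar w+W_q(\mu_{\mathbf Y},\nu)$. Since $E\|Y^i\|^2<\infty$, dominated convergence gives $[w]_2\to0$. In case (II), $EW_q(\mu_{\mathbf Y},\theta)^2\to0$, by the law of large numbers and uniform integrability of $\frac1N\sum\|Y^i\|^2$. Thus $[\rho]_2\to0$ in both cases.

*Step 1: the coupling.* Put $Z^i=X^i-Y^i$, where $\mathbf X$ solves
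$$dX^i=\big[(1-\Pi)b^i_\varepsilon+\Pi\beta^i+\varsigma^iu^i-\lambda\Pi Z^i\big]dt+\sigma^i_\varepsilon\,dW^i.$$
The delayed coefficients are evaluated at $\mathbf X$. On each successive interval of length $\varepsilon$ they are already known and the equation is linear, so $\mathbf X$ is well defined. With $\Delta^i=\sigma^i_\varepsilon-\varsigma^i$,
$$d(\Pi Z^i)=-\lambda\Pi Z^idt+\Delta^idW^i,\qquad d((1-\Pi)Z^i)=(1-\Pi)(b^i_\varepsilon-\beta^i)\,dt.\tag{7}$$
The control has cancelled, so it needs no integrability beyond finite cost.

*Step 2: the tracking error.* Let $z^i=\|\Pi Z^i\|$ and $\zeta^i_t=\|Z^i_{\wedge t}\|$. The distance between the arguments of $(b^i_\varepsilon,\sigma^i_\varepsilon)$ and those of $(\beta^i,\varsigma^i)$ satisfies
$$\|X^i_{\wedge s}-Y^i_{\wedge t}\|+W_q((\mu_{\mathbf X})_{\wedge s},\nu_{\wedge t})\le e^i_t:=\zeta^i_t+\bar\zeta_t+\rho^i.$$
By (7) and (B), $\zeta^i_t\le z^i+L\int_0^te^i_r\,dr$. Apply Gronwall's lemma first to $\bar\zeta$ and then to each $\zeta^i$. This gives
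$$e^i_T\le C(z^i+\bar z+\rho^i+\bar\rho).\tag{8}$$
Since $\sigma$ is bounded and Hölder,
$$\sup_t|\Delta^i_t|\le C(1\wedge e^i_T)^\alpha\le C\big(z^i+\bar z+1\wedge(\rho^i+\bar\rho)\big)^\alpha.$$

Choose $p$ with $1/p<\alpha-1/2$, and let $r=[1\wedge(\rho+\bar\rho)]_p$. Then $r\to0$, and $r$ does not depend on $\lambda$. Lemma 6 shows that $[z]_p$ is finite. Together with Jensen's inequality it gives
$$[z]_p\le C\lambda^{-(1/2-1/p)}([z]_p+r)^\alpha.$$
It follows that
$$[z]_p\le\max(r,C\lambda^{-\kappa}),\qquad\kappa=\frac{1/2-1/p}{1-\alpha}>1.$$
Let $\lambda\to\infty$ so slowly that $\lambda r\to0$. Using (8), we obtain
$$\lambda[z]_2\to0,\qquad[e_T]_2\to0.\tag{9}$$
This proves the first assertion.

*Step 3: the entropy.* By (B), the Moore–Penrose inverse $\sigma^\dagger$ is bounded and $\sigma\sigma^\dagger=\Pi$. Hence $dX^i=b^i_\varepsilon\,dt+\sigma^i_\varepsilon(v^idt+dW^i)$, where
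$$v^i=u^i+(\sigma^i_\varepsilon)^\dagger\big[\Pi(\beta^i-b^i_\varepsilon)-\Delta^iu^i-\lambda\Pi Z^i\big].$$

Let $\iota$ be an independent uniform index in $\{1,\dots,N\}$. The law of $(Y^\iota,u^\iota,\nu)$ does not change along the limit. We check that each term in the bracket tends to zero in $L^2(dt\otimes P)$ when $i=\iota$.

* For fixed $t$, (9) and continuity of $b$ give $\beta^\iota-b^\iota_\varepsilon\to0$ in probability. This difference is bounded by $C(1+\|Y^\iota\|+m_q(\nu)+e^\iota_T)$, whose square is uniformly integrable.
* The variable $\sup_t|\Delta^\iota_t|$ is bounded and tends to zero in probability, while $\int|u^\iota|^2dt$ has a fixed integrable law.
* The last term tends to zero by (9).

Therefore $\frac1N\sum_iE\int|v^i|^2dt\to E\int|u^1|^2dt$. Lemma 5, applied to the delayed $N$-particle system, gives the second assertion. ∎

**Uniqueness in law.** In case (I), Lemma 7 and Pinsker's inequality show that $P^{N,\varepsilon}\to\operatorname{Law}(\mathbf Y)$ weakly. The solution $\mathbf Y$ was arbitrary. So (1) has a unique law $P^N$, and $P^{N,\varepsilon}\to P^N$. Applying this with $N=1$ to the frozen coefficients shows that $\mathcal S(\theta)$ is a singleton.

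**Lower bound.** Fix $\delta>0$ and a solution of (2) with law $\theta$ and cost $a<\infty$. The set $F_N=\{\mathbf x:W_q(\mu_{\mathbf x},\theta)\le\delta\}$ is closed. By the portmanteau theorem we can choose $\varepsilon_N\le1/N$ with
$$P^N(F_N)\ge P^{N,\varepsilon_N}(F_N)-e^{-N^2}.$$
Lemma 7 in case (II) gives laws $Q_N$ with $Q_N(F_N)\to1$ and $R(Q_N\|P^{N,\varepsilon_N})\le N(a+o(1))$. By (4), $P^{N,\varepsilon_N}(F_N)\ge e^{-N(a+o(1))}$. Taking the infimum over controls,
$$\liminf_N\tfrac1N\log P\big(W_q(\mu^N,\theta)\le\delta\big)\ge-J(\theta).$$
Together with Theorem 1, this proves Theorem 2. ∎

## 4. Proof of Theorem 3

The idea is that a deviation from $\gamma_t$ switches on an oscillation in the diffusion coefficient, and this oscillation produces a larger deviation.

**Construction.** For $n\ge n_0$, with $n_0$ sufficiently large, put
$$\delta_n=4^{-n},\qquad k_n=2^nn^{-3},\qquad\eta_n=n^82^{-n},\qquad B_n=[\sqrt{\log n},\ \sqrt{\log n}+n^{-2}].$$
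The interval $B_n$ is at distance at least $n^{-2}$ from every other $B_m$. For $1\le t\le2$, the density of $\gamma_t$ on $B_n$ is at least a constant times $1/n$.

Fix a nonzero $F\in C_c^\infty(0,1)$ with $|F^{(j)}|\le1$ for $0\le j\le4$. Set
$$f_n(x)=k_n^{-1}\sum_{0\le j<\lfloor k_nn^{-2}\rfloor}F\big(k_n(x-\sqrt{\log n})-j\big),\qquad g_n=f_n''/k_n.$$
These functions are supported in $B_n$. For some $c_1>0$ and all $t\in[1,2]$,
$$|f_n|,|f_n'|,|g_n|\le1,\qquad|g_n'|\le k_n,\qquad|g_n''|\le k_n^2,\qquad\langle\gamma_t,g_n^2\rangle\ge c_1n^{-3}.$$

Define $\sigma=\sqrt a$, where
$$a(t,x,\nu)=1+\sum_{n\ge n_0}\eta_n\,g_n(x)\,\chi_n,\qquad\chi_n=1\wedge\frac{d_{BL}(\nu,\gamma_t)}{\delta_n}.$$
The supports are disjoint, so $\frac12\le a\le\frac32$. The sum is locally finite in $x$, which gives the local Lipschitz property. In particular (1) is strongly well posed. The Hölder properties follow from
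$$\sup_n\eta_nk_n^{\alpha}<\infty\quad(\alpha<1),\qquad\sup_n\eta_n\delta_n^{-\alpha}<\infty\quad(\alpha<\tfrac12).$$
Since $a(t,x,\gamma_t)=1$, we have $\Psi(\gamma)=\gamma$.

**Occupation estimate.** Let $D_t=d_{BL}(\mu^N_t,\gamma_t)$ for $t\in[1,2]$. The $\frac1{2N}$-neighbourhood of the particles has $\gamma_t$-measure at most $\frac12$. Testing against the distance to the particles, truncated at $\frac1{2N}$, gives $D_t\ge\frac1{4N}$.

Put $S_n=\{t\in[1,2]:\delta_n\le D_t\le4\delta_n\}$, and let $|S_n|$ be its Lebesgue measure. We claim that if $R(Q\|P)=hN<\infty$, then
$$E_Q|S_n|\le C(1+\sqrt h)\,n^{-2}\qquad(n\ge n_0),\tag{10}$$
with $C$ independent of $n$, $N$ and $Q$. We may assume $1/N\le16\delta_n$, since otherwise $S_n$ is empty.

Take $u$ from (F1). Divide $[1,2]$ into intervals of length $\delta_n$, and fix one of them, $[s,s']$. Let $H_t$ be the Brownian heat semigroup, and set
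$$\varphi_t=H_{s'-t}f_n,\qquad y_t=\langle\mu^N_t-\gamma_t,\varphi_t\rangle.$$
Then $|y_t|\le D_t$, and $\langle\gamma_t,\varphi_t\rangle$ is constant. Itô's formula under $Q$ gives
$$dy_t=\tfrac12\langle\mu^N_t,(a-1)\varphi_t''\rangle\,dt+\frac1N\sum_i(\sigma\varphi_t')(X^i_t)\,u^i_t\,dt+dM_t.\tag{11}$$
The martingale $M$ has quadratic variation at most $\frac32\delta_n/N\le24\delta_n^2$ on this interval.

We have $\varphi_t''=k_nH_{s'-t}g_n$ and $|H_{s'-t}g_n-g_n|\le\delta_nk_n^2=n^{-6}$. On $B_m$ with $m\ne n$, Chebyshev's inequality gives $|H_{s'-t}g_n|\le n^4\delta_n$. Since $k_n\eta_n=n^5$ and $k_nn^4\delta_n\le1$, at every point
$$(a-1)\varphi_t''\ge n^5\chi_ng_n^2-1.$$
For $t\in S_n$ we have $\chi_n=1$ and
$$\langle\mu^N_t,g_n^2\rangle\ge c_1n^{-3}-8k_n\delta_n\ge\tfrac12c_1n^{-3}.$$
So the first drift term in (11) is at least $\frac{c_1}4n^21_{S_n}(t)-1$.

If $S_n$ meets $[s,s']$, integrate (11) pathwise from the first to the last point of the intersection. At both points $|y|\le4\delta_n$. Hence, in all cases,
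$$\frac{c_1}4n^2\,|S_n\cap[s,s']|\le9\delta_n+\frac2N\sum_i\int_s^{s'}|u^i|\,dt+2\sup_{s\le t\le s'}|M_t-M_s|.$$
By Doob's inequality, the last term has expectation at most $C\delta_n$. Summing over the intervals and using $\frac1N\sum_iE_Q\int_1^2|u^i|\,dt\le\sqrt{2h}$ proves (10).

**Conclusion.** Let $m\ge n_0$ and $A=\{\sup_{[1,2]}D_t<4\delta_m\}$. If $P(A)>0$, take $Q=P(\cdot\mid A)$, so that $h=-\frac1N\log P(A)$. Since $D_t>0$, the sets $S_n$ with $n\ge m$ cover $[1,2]$ on $A$. Summing (10) gives $1\le C(1+\sqrt h)/m$. Hence $h\ge cm^2$ for large $m$. ∎

## 5. Proof of Theorem 4

We first show that system (3) can amplify a forcing of size $1/N$ to order one at cost $O(N)$. We then build a Lipschitz forcing that is present along one subsequence of $N$ and absent along another. Related boundary effects are known for jump processes with vanishing rates [1].

Put $\Theta(\theta)=\int\tanh x^{(1)}_2\,\theta(dx)$, where $x^{(1)}_2$ is the first coordinate at time $2$. This functional is weakly continuous.

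**Lemma 8 (amplification).** There is an absolute constant $C_0>0$ with the following property. Fix $c>0$. Let $f\ge0$ be a bounded deterministic function with $f(t)\ge c(t-1)/N$ on $[1,2]$, and let
$$dX^i=m_t\,dt+\tanh X^i\,dW^i,\qquad m_t=\frac1N\sum_j\tanh X^j_t+f(t),\qquad X^i_0=0.$$
Then $P(\Theta(\mu^N)\ge\frac1{16})\ge e^{-C_0N}$ for all $N\ge N_0(c)$.

*Proof.* First, $X^i\ge0$. To see this, replace $\tanh$ by its positive part in $m$. Variation of constants, with the bounded noise coefficient $\tanh X^i/X^i$, shows that the modified solution is nonnegative. It therefore solves the original system, which has a unique solution.

By Itô's formula, $U^i=\sinh X^i$ satisfies
$$dU^i=\big(m\cosh X^i+\tfrac12\sinh X^i\tanh^2X^i\big)dt+U^i\,dW^i.$$
Its drift is at least $m\ge0$. With $w^i_t=W^i_{1+t}-W^i_1$, it follows that
$$U^i_{1+t}\ge\int_0^tm_{1+r}\,e^{w^i_t-w^i_r-1/2}\,dr,\qquad0\le t\le1.\tag{12}$$

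For $n\ge1$ let $t_n=4^{-n}$ and
$$A_n=\{w:\ w_t-w_r\ge8n+1\text{ whenever }0\le r\le t_n\text{ and }2t_n\le t\le1\}.$$
The event $A_n$ contains the intersection of three independent events:
$$\sup_{r\le t_n}|w_r-w_{t_n}|\le1,\qquad w_{2t_n}-w_{t_n}\ge8n+3,\qquad\sup_{t\ge2t_n}|w_t-w_{2t_n}|\le1.$$
So its Wiener measure is at least $\exp(-C_1n^24^n)$, for an absolute constant $C_1$.

Let $n_*=\lfloor\log_8N\rfloor$. Choose disjoint index sets $G_1,\dots,G_{n_*}$ with $|G_n|=\lceil8^{-n}N\rceil\le2\cdot8^{-n}N$. Let $\mathcal E$ be the event that $w^i\in A_n$ for all $n\le n_*$ and $i\in G_n$. Then
$$P(\mathcal E)\ge\exp\Big(-2C_1N\sum_{n\ge1}n^22^{-n}\Big)=:e^{-C_0N}.$$

Work on $\mathcal E$, and put $M_n=\int_0^{t_n}m_{1+r}\,dr$. Suppose that $M_n\ge e^{-8n}$ for some $1\le n\le n_*$. By (12), $U^i_{1+t}\ge1$ for $i\in G_n$ and $t\ge2t_n$. Hence
$$\frac1N\sum_j\tanh X^j_{1+t}\ge\tfrac12\,8^{-n}\qquad(2t_n\le t\le1).\tag{13}$$
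If $n\ge2$, integrating over $[2t_n,4t_n]$ gives $M_{n-1}\ge32^{-n}\ge e^{-8(n-1)}$.

The forcing starts this downward induction. Indeed, for large $N$,
$$M_{n_*}\ge\frac{c}{2N}16^{-n_*}\ge\frac c{16}\,128^{-n_*}\ge e^{-8n_*}.$$
So (13) holds with $n=1$, which proves the lemma. ∎

**A Lipschitz functional that detects $N$.** Let $H=C_0+2$, and define
$$\mathcal K=\{\eta_t:\ 1\le t\le2,\ R(\eta\|\gamma)\le H\},\qquad D(\nu)=\inf_{\rho\in\mathcal K}d_{BL}(\nu,\rho).$$
The function $D$ is bounded and $1$-Lipschitz. Let $\nu^N$ be the empirical measure of independent Brownian motions $B^1,\dots,B^N$. We need two properties.

(i) *There is $c>0$ such that $D(\nu^N_t)\ge c/N$ always.* Let $r=e^{-2(H+1)}/N$, and let $A$ be the $r$-neighbourhood of the atoms of $\nu^N_t$. Then $\gamma_s(A)\le rN$ for $s\in[1,2]$. By (4), $\rho(A)\le\frac12$ for every $\rho\in\mathcal K$. Testing against the distance to the atoms, truncated at $r$, gives $D(\nu^N_t)\ge r/2$.

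(ii) *For every $\varepsilon>0$ and all large $N$,*
$$P\Big(\sup_{1\le t\le2}D(\nu^N_t)\ge\varepsilon\Big)\le e^{-(C_0+1)N}.$$
This follows from Sanov's theorem, because the corresponding set of path laws is weakly closed and disjoint from $\{R(\cdot\|\gamma)\le H\}$.

Set $\varepsilon_1=1$. Recursively choose an increasing sequence $N_k$ such that $c/N_k<\varepsilon_k$ and (ii) holds for $(\varepsilon_k,N_k)$, and put $\varepsilon_{k+1}=c/(2N_k)$. The interval $L_k=[c/N_k,\varepsilon_k]$ is at distance at least $c/(2N_k)$ from $0$ and from all other $L_j$. Define the $1$-Lipschitz function
$$g(r)=\operatorname{dist}\Big(r,\ \{0\}\cup\bigcup_{k\text{ even}}L_k\Big).$$

**Proof of (a).** Consider particles $(X^i,B^i)$ in $\mathbb R^2$, with $B$ independent of $W$ and
$$dX^i=\Big[\frac1N\sum_j\tanh X^j+(t-1)^+g(D(\nu^N_t))\Big]dt+\tanh X^i\,dW^i.$$
The coefficients are bounded, globally Lipschitz, and do not depend on $N$.

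For $N=N_k$, the event that $D(\nu^N_t)\in L_k$ throughout $[1,2]$ depends only on $B$. By (i) and (ii), it has probability at least $1-e^{-(C_0+1)N}$. Condition on a realization of $B$ in this event.

* If $k$ is even, the forcing vanishes, so $X^i\equiv0$ for all $i$.
* If $k$ is odd, the forcing is at least $c(t-1)/(2N)$ on $[1,2]$, so Lemma 8 applies.

Therefore
$$\liminf_N\tfrac1N\log P(\Theta(\mu^N)>0)\le-C_0-1,\qquad\limsup_N\tfrac1N\log P\big(\Theta(\mu^N)\ge\tfrac1{16}\big)\ge-C_0.\tag{14}$$
An LDP with any rate function $\tilde I$ would now give
$$-C_0\le-\inf_{\Theta\ge1/16}\tilde I\le-\inf_{\Theta>0}\tilde I\le-C_0-1,$$
a contradiction.

**Proof of (b).** The unique solution of (3) is identically zero, so its empirical measure is $\delta_0$.

Apply Theorem 1 to the system in (a). By (14), there is $\theta$ with $\Theta(\theta)\ge\frac1{16}$ and $R(\theta\|\Psi(\theta))\le C_0$. Let $\theta'$ and $\theta''$ be the laws of its two coordinates.

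The second coordinate has law $\gamma$ under $\Psi(\theta)$, so $R(\theta''\|\gamma)\le C_0\le H$. Thus $D(\theta''_t)=0$ on $[1,2]$, and the forcing vanishes in the equation frozen at $\theta$. The first coordinate under $\Psi(\theta)$ therefore solves (3) frozen at $\theta'$.

By data processing, the relative entropy of $\theta'$ with respect to that frozen law is at most $C_0$. Finally, $\theta'\ne\delta_0$ because $\Theta(\theta)>0$. ∎

The zero process solves the controlled McKean–Vlasov equation of (3) for every control. By Lemma 5, $\theta'$ is the law of a second solution for some square-integrable control. So (H3) can fail even for bounded analytic coefficients.
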